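# Depth, complete intersections and the extension of vector bundles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix a field $k$. Grothendieck's algebraic approach to the Lefschetz theorems rests in part on the vanishing of low cohomology after a very negative twist. We write $\operatorname{depth}\mathcal S\ge m$ if $\operatorname{depth}\mathcal S_x\ge m$ at every closed point $x$.

**1.1 Theorem** ([G2] XII 1.4). *If $\mathcal S$ is coherent on a projective $k$-scheme $X$, $\operatorname{depth}\mathcal S\ge m$, and $\mathcal L$ is ample, then $H^s(X,\mathcal S\otimes\mathcal L^{-\nu})=0$ for $s<m$ and $\nu\gg0$.*

Hamm [Ha] extended this to quasi-projective schemes. Let $S_l(\mathcal S)$ be the set of closed points where $\mathcal S$ has depth at most $l$. Closures are taken in $X$, and $\dim\emptyset=-\infty$.

**1.2 Theorem** ([Ha] 1.2). *Let $X$ be a projective $k$-scheme, $Y\subset X$ closed, $\mathcal L$ ample on $X$, and $\mathcal S$ coherent on $X\setminus Y$. Assume $\operatorname{depth}\mathcal S\ge m$ and*
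$$\dim\bigl(Y\cap\overline{S_l(\mathcal S)}\bigr)<l-m\quad\text{for all } l\le m+\dim Y.\tag{$F_m$}$$
*Then $H^s(X\setminus Y,\mathcal S\otimes\mathcal L^{-\nu})=0$ for $s<m$ and $\nu\gg0$.*

His principal application concerns $\operatorname{Vect}$, the semiring of isomorphism classes of vector bundles.

**1.3 Theorem** ([Ha] 1.3). *Let $X\subset\mathbb P^N_k$ be a closed subscheme, $Y\subset X$ closed, and $H$ a hyperplane whose equation $t$ is a nonzerodivisor on $\mathcal O_X$. Assume $\operatorname{depth}\mathcal O_{X\cap H\setminus Y}\ge2$ and*
$$\dim\bigl(\overline{S_l(\mathcal O_{X\setminus Y})}\cap Y\cap H\bigr)<l-3\quad\text{for all } l\le\dim(Y\cap H)+3.$$
*Let $X_n\subset X$ be defined by $t^n$, and let $\hat X$ be the completion along $X\cap H$. Then restriction gives isomorphisms*
$$\varinjlim_U\operatorname{Vect}U\ \xrightarrow{\ \sim\ }\ \operatorname{Vect}(\hat X\setminus Y)\ \xrightarrow{\ \sim\ }\ \varprojlim_n\operatorname{Vect}(X_n\setminus Y),$$
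*where $U$ ranges over the open neighbourhoods of $X\cap H\setminus Y$ in $X\setminus Y$.*

In both theorems the dimension inequality is automatic for larger $l$, so we use it for all $l$.

This note gives short proofs of Theorems 1.2 and 1.3, as stated and over any field. The further results of [Ha], such as those on Picard groups, analytic bundles and connections, are not treated.

Hamm obtains Theorem 1.2 by applying Grothendieck's finiteness theorem ([G2] VIII 2.3) on the affine cone. That theorem carries the difficulty. It is proved in [G2] by a biduality spectral sequence. It can also be deduced from Faltings' annihilator theorem ([Fa], [BS] Ch. 9), of which [K] and [T] give generalizations.

We use neither theorem. In Section 2 we embed $\mathcal S$ in a sum of line bundles on complete intersections that meet $Y$ in high codimension. Their low cohomology is known, and the cokernel satisfies the hypothesis with $m-1$ in place of $m$. One long exact sequence then finishes the proof. No spectral sequence, Serre duality, local duality or annihilator estimate is needed, even when $Y=\emptyset$.

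For Theorem 1.3, Hamm uses the Mittag-Leffler criterion of [G1] $0_{\rm III}$ 13.7.7, global generation of formal sheaves, a comparison theorem for sections, and the algebraization of a presentation. In Sections 3 and 4, Nakayama's lemma applied to one exact sequence replaces these steps. The extension it produces is canonical, so it gives uniqueness along with existence. The textbook facts we use are stated in the Appendix as (A1)–(A6).

Several ideas come from earlier work. Embeddings into modules of finite projective dimension go back to Auslander–Bridger [AB] and Foxby [Fo], and induction on the cokernel is familiar from the theory of syzygies. Closest to Proposition 2.3 is the theorem of Hochster and Yao [HY] that a finite module of finite projective dimension embeds in a sum of quotients by regular sequences. We need such an embedding in good position relative to $Y$, and construct it directly. I do not know of an earlier use of it to prove the finiteness or vanishing theorem. Condition $(C_m)$ below is Grothendieck's pointwise condition written in terms of projective dimension; compare [Ha] 2.1–2.3. Algebraizing a formal sheaf by its module of sections is also Grothendieck's idea ([G2] IX). It is developed much further in [R] and [St], and is indicated in the appendix of [Ha]. Section 3 is an elementary graded version of it.

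## 2. Finiteness and vanishing

**a) The depth condition**

Let $R=k[Z_0,\dots,Z_N]$ and $\mathbb P=\operatorname{Proj}R$. Let $Y\subset\mathbb P$ be closed, with homogeneous ideal $\mathfrak a\subset R_+$, where $\mathfrak a=R_+$ if $Y=\emptyset$. Put $W=\mathbb P\setminus Y$. The points $x\in W$ correspond to the homogeneous primes $\mathfrak p_x\not\supset\mathfrak a$. A sheaf on a closed subscheme of $W$ is regarded as a sheaf on $W$, and we write
$$H^s_*(\mathcal S)=\bigoplus_{\nu\in\mathbb Z}H^s(W,\mathcal S(\nu)).$$
A *finite* module is a finitely generated one. Projective dimensions of stalks are taken over $\mathcal O_{\mathbb P,x}$, with $\operatorname{pd}0=-\infty$. For $\mathcal S$ coherent on $W$, consider the condition
$$\operatorname{pd}\mathcal S_x+m<\operatorname{ht}(\mathfrak a+\mathfrak p_x)\quad\text{for all }x\in W.\tag{$C_m$}$$

**2.1 Lemma.** *If $\operatorname{depth}\mathcal S\ge m$ and $(F_m)$ holds, then $(C_m)$ holds.*

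**Proof.** Suppose $\mathcal S_x\ne0$. Put $l=N-\operatorname{pd}\mathcal S_x$ and $Z=\overline{\{x\}}$. By (A1), every closed point $z\in Z\setminus Y$ satisfies
$$m\le\operatorname{depth}\mathcal S_z=N-\operatorname{pd}\mathcal S_z\le l.$$
These points are dense in $Z$, so $l\ge m$ and $Z\subset\overline{S_l(\mathcal S)}$. The height of $\mathfrak a+\mathfrak p_x$ is $N+1$ if $Z\cap Y=\emptyset$, and $N-\dim(Z\cap Y)$ otherwise. In both cases it exceeds $N-l+m=\operatorname{pd}\mathcal S_x+m$. ∎

**b) Complete intersections**

Let $m\ge1$. Call $B=R/J$ *$m$-admissible* if, for some $h\ge0$, the ideal $J$ is generated by $h$ forms of positive degree and
$$\operatorname{ht}J=h,\qquad\operatorname{ht}(\mathfrak a+J)>h+m.$$

**2.2 Lemma.** *If $B$ is $m$-admissible, then $\mathcal B=\widetilde B|_W$ satisfies $(C_m)$. Moreover $H^0_*(\mathcal B)=B$, and $H^s_*(\mathcal B)=0$ for $0<s<m$.*

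**Proof.** The Koszul resolution gives $\operatorname{pd}\mathcal B_x\le h$, and $\mathcal B_x=0$ unless $\mathfrak p_x\supset J$. This proves $(C_m)$. The ring $B$ is Cohen–Macaulay and $\operatorname{ht}\mathfrak aB>m$, so $\mathfrak a$ contains a $B$-regular sequence of length $m+1$. Now apply (A4). ∎

**2.3 Proposition.** *A coherent sheaf $\mathcal S$ on $W$ satisfying $(C_m)$ embeds in a finite direct sum of sheaves $\widetilde{B_j}(d_j)|_W$, with each $B_j$ $m$-admissible.*

**Proof.** Write $\mathcal S=\widetilde M|_W$ with $M$ finite and graded. After dividing $M$ by its $\mathfrak a$-power torsion, we may assume that no associated prime of $M$ contains $\mathfrak a$. By primary decomposition, $M$ embeds in a finite sum of graded quotients $C$, each having a single associated prime $\mathfrak p\in\operatorname{Ass}M$. It suffices to embed each $C$ in a finite sum of shifts of an $m$-admissible ring.

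Let $h=\operatorname{ht}\mathfrak p$. At the point of $W$ given by $\mathfrak p$, the sheaf $\mathcal S$ has depth $0$, hence projective dimension $h$. So $(C_m)$ gives
$$\operatorname{ht}(\mathfrak a+\mathfrak p)>h+m.\tag{1}$$

We choose forms $f_1,\dots,f_h\in\operatorname{Ann}C$ so that the ideals $J_i=(f_1,\dots,f_i)$ satisfy
$$\operatorname{ht}J_i\ge i,\qquad\operatorname{ht}(\mathfrak a+J_i)\ge i+m+1.\tag{2}$$
For $i=0$ this follows from (1), because $\operatorname{ht}(\mathfrak a+\mathfrak p)\le\operatorname{ht}\mathfrak a+h$ by (A2).

Suppose (2) holds for some $i<h$. Consider the primes of height $i$ containing $J_i$, and those of height $i+m+1$ containing $\mathfrak a+J_i$. They are minimal over these ideals, so there are finitely many. None contains $\mathfrak p=\sqrt{\operatorname{Ann}C}$: for the first kind because $i<h$, and for the second kind by (1). By prime avoidance, some form $f_{i+1}\in\operatorname{Ann}C$ lies outside all of them. Then (2) holds for $i+1$.

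Thus $B=R/J_h$ is $m$-admissible, $C$ is a $B$-module, and $\mathfrak p$ is minimal over $J_h$. Homogeneous generators of $\operatorname{Hom}_B(C,B)$ define a graded map
$$\varphi:C\longrightarrow\bigoplus_jB(d_j).$$
They also generate $\operatorname{Hom}_{B_\mathfrak p}(C_\mathfrak p,B_\mathfrak p)$. Since $B_\mathfrak p$ is an Artinian complete intersection, $C_\mathfrak p$ embeds in a free $B_\mathfrak p$-module by (A3). Hence $\varphi_\mathfrak p$ is injective. But $\operatorname{Ass}(\ker\varphi)\subset\{\mathfrak p\}$, so $\ker\varphi=0$. ∎

**c) The induction**

**2.4 Theorem.** *If a coherent sheaf $\mathcal S$ on $W$ satisfies $(C_m)$, then $H^s_*(\mathcal S)$ is a finite $R$-module for $s<m$.*

**Proof.** We use induction on $m$. There is nothing to prove for $m\le0$. For $m\ge1$, Proposition 2.3 and Lemma 2.2 give an exact sequence
$$0\to\mathcal S\to\mathcal G\to\mathcal Q\to0$$
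in which $\mathcal G$ satisfies $(C_m)$ and $H^s_*(\mathcal G)$ is finite for $s<m$. Since
$$\operatorname{pd}\mathcal Q_x\le\max(\operatorname{pd}\mathcal G_x,\ \operatorname{pd}\mathcal S_x+1),$$
the sheaf $\mathcal Q$ satisfies $(C_{m-1})$. For $s<m$, the outer terms of the exact sequence
$$H^{s-1}_*(\mathcal Q)\to H^s_*(\mathcal S)\to H^s_*(\mathcal G)$$
are therefore finite, and so is the middle term. ∎

**Proof of Theorem 1.2.** Embed $X$ in $\mathbb P$ by a very ample power $\mathcal L^e$. The sheaf $\mathcal T=\bigoplus_{j=0}^{e-1}\mathcal S\otimes\mathcal L^{-j}$ has the same depth as $\mathcal S$ at every point. By Lemma 2.1 and Theorem 2.4, $H^s_*(\mathcal T)$ is finite for $s<m$. A finite graded $R$-module vanishes in all sufficiently negative degrees, which is the assertion. ∎

## 3. Consequences for formal sheaves

Let $Y\subset X\subset\mathbb P$ be closed and let $H=\{t=0\}$ be a hyperplane. A coherent sheaf $\mathcal E$ on $\hat X\setminus Y$ amounts to a system of coherent sheaves $\mathcal E_n=\mathcal E/t^n\mathcal E$ on $X_n\setminus Y$, with identifications $\mathcal E_{n+1}/t^n\mathcal E_{n+1}=\mathcal E_n$ ([H] II 9.6). It is a vector bundle exactly when all the $\mathcal E_n$ are. Put
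$$M^s=\bigoplus_{\nu\in\mathbb Z}\varprojlim_nH^s(W,\mathcal E_n(\nu)),\qquad\mathcal E^{\rm alg}=\widetilde{M^0}|_W.$$
The homogeneous ideal of $X$ kills $M^0$, so $\mathcal E^{\rm alg}$ is an $\mathcal O_{X\setminus Y}$-module. It depends functorially on $\mathcal E$. By (A5), the projections $M^0\to H^0_*(\mathcal E_n)$ induce compatible maps $\mathcal E^{\rm alg}\to\mathcal E_n$.

**3.1 Theorem** (compare [Ha] 3.6). *Suppose that $t$ is injective on $\mathcal E$ and that $\mathcal E_1$ satisfies $(C_2)$. Then:*

*a) The spaces $H^s(W,\mathcal E_n(\nu))$ are finite-dimensional for $s=0,1$.*

*b) The sheaf $\mathcal E^{\rm alg}$ is coherent, $t$ is injective on it, and $\mathcal E^{\rm alg}/t^n\mathcal E^{\rm alg}\to\mathcal E_n$ is an isomorphism for every $n$.*

**Proof.** Let $s\in\{0,1\}$. By Theorem 2.4, the modules $H^s_*(\mathcal E_1)$ are finite. So their graded pieces are finite-dimensional, and vanish below some degree $\nu_0$. Induction on $n$, using the exact sequences
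$$0\to\mathcal E_n(-1)\xrightarrow{\ t\ }\mathcal E_{n+1}\to\mathcal E_1\to0,\tag{3}$$
shows that the graded pieces of $H^s_*(\mathcal E_n)$ are finite-dimensional and vanish below the same $\nu_0$. This proves a), and shows that $M^s$ vanishes in degrees below $\nu_0$.

By a) and (A6), we may pass to the limit, degree by degree, in the cohomology sequences of (3). We obtain an exact sequence of graded $R$-modules
$$0\to M^0(-1)\xrightarrow{t}M^0\to H^0_*(\mathcal E_1)\to M^1(-1)\xrightarrow{t}M^1\to H^1_*(\mathcal E_1).\tag{4}$$
Hence $M^s/tM^s$ is finite. As $M^s$ is bounded below, homogeneous lifts of generators of $M^s/tM^s$ generate $M^s$, by induction on the degree. So $M^0$ and $M^1$ are finite.

Now sheafify (4) on $W$. By (A5), the term $H^0_*(\mathcal E_1)$ becomes $\mathcal E_1$ and the last term becomes $0$. Thus $t$ is surjective on the coherent sheaf $\widetilde{M^1}|_W$. By Nakayama's lemma, its stalks along $H\cap W$ vanish. Along $H\cap W$, the sequence therefore reads
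$$0\to\mathcal E^{\rm alg}(-1)\xrightarrow{\ t\ }\mathcal E^{\rm alg}\to\mathcal E_1\to0.$$
This sequence is trivially exact off $H$, so b) holds for $n=1$. The general case follows by induction from (3) and the five lemma. ∎

## 4. Consequences for vector bundles

We keep the notation of Section 3 and put $D=X\cap H\setminus Y$.

**4.1 Lemma.** *Let $u:\mathcal G\to\mathcal F$ be a map of coherent sheaves near $x\in D$. If $u_x$ is bijective modulo $t$ and $t$ is injective on $\mathcal F_x$, then $u$ is an isomorphism near $x$.*

**Proof.** By Nakayama's lemma $u_x$ is surjective. Its kernel $K$ lies in $t\mathcal G_x$. Since $t$ is injective on $\mathcal F_x$, it follows that $K=tK$. Hence $K=0$. ∎

**Proof of Theorem 1.3.** Dividing by the nonzerodivisor $t$ lowers depth by one, so $S_l(\mathcal O_D)\subset S_{l+1}(\mathcal O_{X\setminus Y})\cap H$. The hypothesis then gives $\dim(Y\cap\overline{S_l(\mathcal O_D)})<l-2$ for all $l$. By Lemma 2.1, $\mathcal O_D$ satisfies $(C_2)$, and hence so does every vector bundle on $D$. Theorem 3.1 thus applies to every vector bundle $\mathcal E$ on $\hat X\setminus Y$.

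*The first map is surjective.* Near $x\in D$, lift a basis of $\mathcal E_1$ to a map $\mathcal O_X^r\to\mathcal E^{\rm alg}$. By Lemma 4.1 this is an isomorphism near $x$. So $\mathcal E^{\rm alg}$ is a vector bundle on a neighbourhood of $D$. Its completion is $\mathcal E$ by Theorem 3.1 b).

*The first map is injective.* Let $\mathcal F$ be a vector bundle on a neighbourhood $U$ of $D$, and let $\mathcal E=\hat{\mathcal F}$. Restriction of sections gives a map
$$\bigoplus_\nu H^0(U,\mathcal F(\nu))\to M^0.$$
Apply (A5) on the open set $\mathbb P\setminus(X\setminus U)$, in which $U$ is closed. We obtain a map $\mathcal F\to\mathcal E^{\rm alg}|_U$ that induces the identity of $\mathcal E_1$ modulo $t$. By Lemma 4.1 it is an isomorphism near $D$. So the class of $\mathcal F$ in the direct limit is determined by $\mathcal E$.

*The second map is surjective.* Given a compatible family of classes, choose representatives $\mathcal E_n$ and isomorphisms $\mathcal E_{n+1}/t^n\mathcal E_{n+1}\simeq\mathcal E_n$. These define a formal vector bundle.

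*The second map is injective.* Suppose $\mathcal E_n\simeq\mathcal E'_n$ for all $n$. The spaces $V_n=\operatorname{Hom}(\mathcal E_n,\mathcal E'_n)$ are finite-dimensional, by Theorem 3.1 a) applied to $\mathcal Hom(\mathcal E,\mathcal E')$. By (A6), for large $n$ the spaces $V_n$ and $\varprojlim V_j$ have the same image in $V_1$. The reduction modulo $t$ of an isomorphism in $V_n$ therefore lifts to a map $\mathcal E\to\mathcal E'$. On each $X_j\setminus Y$ this is a map of vector bundles that is invertible modulo a nilpotent ideal. It is therefore an isomorphism.

Both maps respect direct sums and tensor products, so they are isomorphisms of semirings. ∎

## 5. Appendix: standard facts

**a) Commutative algebra**

**(A1)** A nonzero finite module $M$ over a regular local ring $A$ satisfies $\operatorname{pd}M+\operatorname{depth}M=\dim A$ ([BH] 1.3.3, 2.2.7). Projective dimension does not increase under localization. If $M$ is a module over a quotient of $A$, its depth is the same over either ring.

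**(A2)** Homogeneous ideals $\mathfrak a,\mathfrak b\subset R_+$ satisfy $\operatorname{ht}(\mathfrak a+\mathfrak b)\le\operatorname{ht}\mathfrak a+\operatorname{ht}\mathfrak b$. This is [H] I 7.1 applied to the cones over $\bar k$, all of whose components contain the origin. If $\mathfrak b$ is contained in none of finitely many primes, then some form in $\mathfrak b$ avoids them all ([BH] 1.5.10). Finite graded modules have homogeneous associated primes and graded primary decompositions ([E] §3.5).

**(A3)** If $J\subset R_+$ has height $h$ and is generated by $h$ forms, then the Koszul complex resolves $R/J$, and $R/J$ is Gorenstein, in particular Cohen–Macaulay. In a Cohen–Macaulay ring, a proper ideal of height $c$ contains a regular sequence of length $c$. An Artinian Gorenstein local ring is the injective hull of its residue field, so every finite module over it embeds in a finite free module. See [BH] §§1.6, 2.1, 3.1, 3.2.

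**b) Sheaves and limits**

**(A4)** Every coherent sheaf on $W$ has the form $\widetilde M|_W$ for a finite graded module $M$ ([H] II §5). If $m\ge1$ and $\mathfrak a$ contains an $M$-regular sequence of length $m+1$, then
$$H^0_*(\widetilde M|_W)=M,\qquad H^s_*(\widetilde M|_W)=0\quad(0<s<m).$$
Indeed, the augmented Čech complex on homogeneous generators of $\mathfrak a$ computes $H^i_{\mathfrak a}(M)$, which vanishes for $i\le m$ ([BS] §5.1 and 6.2.7).

**(A5)** Let $\mathcal F$ be quasi-coherent on an open set $V\subset\mathbb P$. The sheaf on $V$ associated with $\bigoplus_\nu H^s(V,\mathcal F(\nu))$ is naturally $\mathcal F$ for $s=0$, and is zero for $s>0$. To see this, take the Čech complex of a finite cover of $V$ by standard affine open sets. Localizing it at a form $g$ with $D_+(g)\subset V$ gives a Čech complex for the affine scheme $D_+(g)$.

**(A6)** An inverse sequence $(V_n)$ of finite-dimensional vector spaces satisfies the Mittag-Leffler condition. Consequently $\varprojlim$ is exact on such sequences, and the image of $\varprojlim V_j$ in $V_1$ equals that of $V_n$ for $n\gg0$ ([H] II §9).
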